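\documentclass[11pt]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}

\title{Electric flux tails of Kogut--Susskind Hamiltonians}
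\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the electric flux through a link in Hamiltonian lattice gauge theory with Gauss's law imposed. The dimension and the compact connected gauge group are arbitrary, and dynamical staggered or Wilson fermions are allowed. In states of bounded excitation energy and in Gibbs states, we show that the flux has Gaussian tails on the scale of the inverse coupling, followed by decay like $(k!)^{-4}$. The bounds are uniform in the volume and need no spectral gap. It follows that truncating the flux changes the low-lying spectrum, the low-energy dynamics and the vacuum energy density by factorially small amounts. For eigenstates, this is the rate predicted from a single plaquette by Ciavarella, Hariprakash, Halimeh and Bauer. We also prove a matching lower bound, uniform in the volume, for the $U(1)$ theory. The main step is a bound on the electric energy of one link by the excitation energy, which we obtain from reflection positivity in space.

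\medskip
\noindent{\small\textit{Keywords:} Lattice gauge theory, Hilbert space truncation, Gauss's law, reflection positivity, diamagnetic inequality}\\
{\small\textit{MSC classification:} 81T25, 81T13, 81Q10, 82B10.}
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The Kogut--Susskind Hamiltonian~\cite{KS75} is the usual starting point for simulations of gauge theories with tensor networks or quantum computers. In lattice units it reads
\begin{equation}\label{eq:H}
H=\frac{g^2}{2}\sum_{\ell}E_\ell^2+\frac1{g^2}\sum_{p}\big(n-\re\Tr\pi(U_p)\big)
+\sum_{x,y}\psi_x^*\big(h_{xy}\otimes\pi(U_{xy})\big)\psi_y\;.
\end{equation}
Each link $\ell$ carries a variable in a compact connected Lie group $G$, and $-E_\ell^2$ is the Laplacian in this variable. Furthermore $\pi$ is a faithful $n$-dimensional unitary representation, $U_p$ is the holonomy around the plaquette $p$, and $\psi$ is a fermion field. Gauss's law restricts $H$ to gauge-invariant vectors. We work on a periodic $d$-dimensional lattice with $V$ sites. Section~\ref{sec:model} gives the full definition, including our condition on $h$, which staggered and Wilson fermions satisfy.

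The Hilbert space $L^2(G)$ of a link is infinite-dimensional and has to be truncated in a computation. Let $N_\ell$ be the \emph{flux level} of $\ell$, that is, the polynomial degree in the entries of $\pi(U_\ell)$ and their conjugates. It is $|E_\ell|$ for $U(1)$ and twice the spin for $SU(2)$. The truncated Hamiltonian $H^\Lambda$ is the compression of $H$ to the range of $\Pi=\prod_\ell\one_{N_\ell\le\Lambda}$. The problem is to decide how large the cutoff $\Lambda$ must be.

The first general method, due to Jordan--Lee--Preskill~\cite{JLP12}, combines the total energy with Chebyshev's inequality. It gives a cutoff polynomial in the volume and the inverse error. For $U(1)$ and $SU(2)$, Tong et al.~\cite{TAMPS22} made both dependences polylogarithmic. However, their cutoff for dynamics grows linearly in time, and their bound for eigenstates requires a spectral gap and an a priori bound on the mean flux. The latter was supplied in one dimension in~\cite{ATBSW23}. Ciavarella et al.~\cite{CHHB25} then found, by perturbation theory on a single plaquette, that the amplitude of flux $k$ in an eigenstate should decay like $(4g^4)^{-k}(k!)^{-2}$. They expected this rate to persist on large lattices. For compact $U(1)$, Liang--Qian~\cite{LQ26} recently obtained the factorial rate in low-energy spectral windows, with a lower bound that depends on the volume, and Fang--Tong~\cite{FT26} improved the cutoff for dynamics by semiclassical analysis.

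Two difficulties appear on a large lattice. First, the vacuum energy is extensive, so the total energy does not prevent one link from carrying flux of order $V^{1/2}$. One needs to know that the ground state energy changes little when the electric term of one link is weakened. Yang--Kane--Jabeen~\cite{YKJ26} estimate energy differences of this kind by Monte Carlo methods. Second, the obvious way to bound this change is to reset the link, and this violates Gauss's law. Without matter the violation is harmless, since the unconstrained ground state is positive and hence gauge invariant. With fermions this positivity is lost.

In this paper we prove the factorial rate for every $G$ and $d$, with fermions, uniformly in the volume and as $g\to0$. Let $\lambda_0\le\lambda_1\le\dots$ be the eigenvalues of $H$, let $P_\cE=\one_{H\le\lambda_0+\cE}$, and let $\omega_\beta$ be the Gibbs state. Define
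\begin{equation}\label{eq:q}
q(k)=\prod_{j=1}^k(1+\kappa g^2j)^{-4}\;,
\end{equation}
where $\kappa>0$ is a small constant fixed in Lemma~\ref{lem:semigroup}. Then $q(k)\le e^{-\kappa g^2k^2}$ if $\kappa g^2k\le1$, and $q(k)\le(\kappa g^2)^{-4k}(k!)^{-4}$ for all $k$. Throughout, $g\in(0,g_0]$ for an arbitrary fixed $g_0$, and no constant depends on $g$ or $V$.

\begin{theorem}\label{thm:tails}
For every link $\ell$ and all $k\in\N$, $\cE\ge0$ and $\beta\ge2$,
\begin{align}
\|\one_{N_\ell\ge k}P_\cE\|^2&\le Ce^{2\cE}q(k)\;,\label{eq:tail_low}\\
\omega_\beta(\one_{N_\ell\ge k})&\le Cg^{-2d\dim G/\beta}q(k)\;.\label{eq:tail_Gibbs}
\end{align}
\end{theorem}

The second result converts these tails into truncation errors. We write $\lambda^\Lambda_0\le\lambda^\Lambda_1\le\dots$ for the eigenvalues of $H^\Lambda$.

\begin{theorem}\label{thm:trunc}
Let $\Lambda\in\N$, $\cE\ge0$ and $\delta=Ve^{2\cE}q(\Lambda)$.
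\begin{enumerate}[label=(\alph*)]
\item\label{pt:spec} If $\delta\le c$ and $\lambda_i\le\lambda_0+\cE$, then $0\le\lambda_i^\Lambda-\lambda_i\le C(g^{-2}+\cE)\delta$.
\item\label{pt:dyn} For all real $t$,
$\|(e^{-\ii tH}-e^{-\ii tH^\Lambda}\Pi)P_\cE\|\le C(1+g^{-2}V^{1/2}|t|)\,\delta^{1/2}$.
\item\label{pt:density} With no condition on $V$, one has $0\le(\lambda_0^\Lambda-\lambda_0)/V\le Cg^{-4}q(\Lambda)$.
\end{enumerate}
\end{theorem}

For $g\le1$ and $\varepsilon\le\frac12$, the errors in~\ref{pt:spec} and~\ref{pt:dyn} are thus at most $\varepsilon$ once
\[
\Lambda\ge C\Big(\frac{\sqrt{\mathcal L}}{g}+\frac{\mathcal L}{\log(2+g^2\mathcal L)}\Big)\;,\qquad
\mathcal L=\cE+\log\frac{V(1+|t|)}{g\varepsilon}\;.
\]
For example, let $g^{-2}$ be of order $\log V$, as asymptotic freedom prescribes for $d=3$ in a fixed physical volume. Then $\Lambda=O(\log V)$ suffices for bounded $\cE$ and for $t$ and $\varepsilon^{-1}$ polynomial in $V$. Part~\ref{pt:density} applies in the thermodynamic limit at fixed $\Lambda$, where a union bound over links gives nothing.

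Finally, the rate is optimal up to a factor $C^k$.

\begin{theorem}\label{thm:lower}
Consider the $U(1)$ theory without fermions in dimension $d\ge2$, and let $\Omega$ be its normalised ground state. For every link $\ell$ and every integer $k\ge g^{-2}$,
\[
\|\one_{N_\ell\ge k}\Omega\|^2\ge(Cg^2k)^{-4k}\;,\qquad
(\lambda_0^{k-1}-\lambda_0)/V\ge(Cg^2k)^{-4k}\;.
\]
\end{theorem}

For $U(1)$ without matter, \eqref{eq:tail_low} and Theorem~\ref{thm:trunc}\ref{pt:spec}--\ref{pt:dyn} overlap with~\cite{LQ26,FT26}. To our knowledge, the results are new for non-Abelian groups, for fermions in $d\ge2$ and for Gibbs states, as are the bound on the energy density and the volume-uniform lower bounds.

The proofs rest on the inequality
\begin{equation}\label{eq:local_intro}
\tfrac18g^2E_\ell^2\le H-\lambda_0+C
\end{equation}
on gauge-invariant vectors, which we establish in Section~\ref{sec:local}. It is an analogue of the $\phi$-bounds of Glimm--Jaffe~\cite{GJ72}. We derive it from a chessboard estimate~\cite{FILS78} in the electric coupling, so that no link is ever reset. The reflection argument combines the trace inequality of Dyson--Lieb--Simon~\cite{DLS78} with the particle--hole reflection of Lieb~\cite{Lieb94}, see also~\cite{MN96}. Gauss's law is handled by cutting the links in two, similarly to the Euclidean argument of Jaffe--Janssens~\cite{JJ17}. Reflection positivity for gauge theories goes back to Osterwalder--Seiler~\cite{OS78}, and chessboard estimates for fermions coupled to a $\Z_2$ gauge field were used in~\cite{GP25}.

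In Section~\ref{sec:tails} we pass from~\eqref{eq:local_intro} to Theorem~\ref{thm:tails} using a time-dependent exponential weight, in the spirit of Agmon~\cite{Agmon82} and Davies~\cite{Davies87}. Theorems~\ref{thm:trunc} and~\ref{thm:lower} are proved in Sections~\ref{sec:trunc} and~\ref{sec:lower}.

\begin{remark}
We do not use positivity of any fermion determinant. In particular, Wilson fermions may have a pseudoscalar mass. States of any baryon number are covered, at the cost of their energy $\cE$. Without fermions, the zero temperature bounds also hold on general lattices, see Proposition~\ref{prop:general}. We do not treat a chemical potential or open boundary conditions with fermions, and our bounds are not useful for quenches of extensive energy. The constants have not been optimised.
\end{remark}

\subsection{Notation}

We write $\N=\{0,1,\dots\}$ and $\ii=\sqrt{-1}$. The letters $C,c$ denote positive constants which may change from line to line. They depend only on $d$, on $G$ with its metric, on $\pi$ and $g_0$, and on the numbers $\nu,J$ of Section~\ref{sec:model}. Operator inequalities are meant in the sense of quadratic forms, and $\|\cdot\|_r$ is the Schatten norm.

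\section{Definition of the model}\label{sec:model}

Let $d\ge1$, let $L\ge4$ be even, and set $\T=(\Z/L\Z)^d$ and $V=L^d$. A link is an unordered pair of neighbours. We give $G$ a bi-invariant metric and its normalised Haar measure. Let $\cG$ be the set of families $U_{xy}=U_{yx}^{-1}\in G$ indexed by ordered pairs of neighbours, and put $U_{xx}=1$.

Fix $\nu\in\N$. Each site carries a vector $\psi_x$ of fermionic annihilation operators indexed by a basis of $\C^\nu\otimes\C^n$, where the first factor accounts for spin and flavour. The Fock space is denoted by $\cF$, and $\nu=0$ gives the pure gauge theory. The $\nu\times\nu$ matrices $h_{xy}=h_{yx}^*$ have norm at most $J$ and vanish unless $x$ and $y$ are equal or adjacent.

Fix background charges $\nu_x\in\{0,\dots,\nu\}$. A gauge transformation $u\in G^\T$ acts on $\cG$ by $(u\cdot U)_{xy}=u_xU_{xy}u_y^{-1}$, and on $L^2(\cG)\otimes\cF$ by
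\[
(u\cdot\Psi)(U)=\Gamma(u)\Psi(u^{-1}\cdot U)\;.
\]
Here $\Gamma(u)$ is the second quantisation of $\bigoplus_x1\otimes\pi(u_x)$, multiplied by $\prod_x\det\pi(u_x)^{-\nu_x}$. Let $\cH$ be the subspace of invariant vectors. Formula~\eqref{eq:H} defines a self-adjoint operator on $\cH$ such that $e^{-\beta H}$ is trace class for all $\beta>0$.

Let $\Phi_0\in\cF$ be the state in which, at each site $x$, all $n$ colours of the first $\nu_x$ species are occupied and all other modes are empty. It is invariant under every $\Gamma(u)$.

\begin{definition}
A \emph{reflection} is a map $\theta\colon\T\to\T$ which replaces one coordinate $x_j$ by $2z-1-x_j$, for some $z\in\Z/L\Z$. It exchanges $\T_+=\{x: x_j\in\{z,\dots,z+L/2-1\}\}$ with its complement $\T_-$. The links between $\T_+$ and $\T_-$ have the form $\{x,\theta x\}$ and are called \emph{crossing}.
\end{definition}

\begin{assumption}\label{as:RP}
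For every reflection $\theta$ there are unitary $\nu\times\nu$ matrices $(S_x)_{x\in\T_+}$ such that, for all $x,y\in\T_+$,
\[
\nu_x+\nu_{\theta x}=\nu\;,\qquad S_x^*h_{\theta x,\theta y}S_y=-h_{xy}\;,\qquad h_{x,\theta x}S_x\ge0\;.
\]
\end{assumption}

This assumption is in force throughout.

\begin{example}
Impose antiperiodic boundary conditions by setting $\epsilon_j(x)=-1$ if $x_j=L-1$ and $\epsilon_j(x)=1$ otherwise.
\begin{enumerate}[label=(\roman*)]
\item \emph{Staggered fermions.} Let $\eta_j(x)=(-1)^{x_1+\dots+x_{j-1}}$ and let $M$ be Hermitian. Set
\[
h_{x,x+e_j}=-\tfrac\ii2\epsilon_j(x)\eta_j(x)\;,\qquad h_{xx}=(-1)^{x_1+\dots+x_d}M\;,
\]
with $\nu_x=0$ on even sites and $\nu_x=\nu$ on odd sites.
\item \emph{Wilson fermions.} Let $\alpha_0,\dots,\alpha_d$ be anticommuting Hermitian involutions, let $r\in[-1,1]$, and let $M$ be a Hermitian matrix which anticommutes with $\alpha_1,\dots,\alpha_d$. Set
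\[
h_{x,x+e_j}=-\tfrac12\epsilon_j(x)(r\alpha_0+\ii\alpha_j)\;,\qquad h_{xx}=M\;,\qquad\nu_x=\nu/2\;.
\]
\end{enumerate}
Both satisfy Assumption~\ref{as:RP}. The assumption is unchanged under $h_{xy}\mapsto\sigma_xh_{xy}\sigma_y$ with $\sigma_x=\pm1$. Given $\theta$, we may therefore move the sign $\epsilon_j=-1$ to the links from $x_j=z-1$ to $x_j=z$. Take $S_x=\ii\eta_j(x)$ in~(i) and $S_x=\ii\alpha_j$ in~(ii). On crossing links, $h_{x,\theta x}S_x$ equals $\frac12$ in~(i) and $\frac12(1\pm\ii r\alpha_0\alpha_j)\ge0$ in~(ii).

It remains to check the middle identity. On links in direction $j$ one has $h_{\theta x,\theta y}=h_{xy}^*$, and the identity follows in both cases. For the other terms in~(ii), use that they anticommute with $\alpha_j$. In~(i), the sign comes from $S_x^*S_y$ in directions $i<j$, from $\eta_i\circ\theta=-\eta_i$ in directions $i>j$, and from the change of parity when $x=y$.
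\end{example}

\begin{definition}
Let $\mathcal P_k\subset L^2(G)$ be the space of polynomials of degree at most $k$ in the entries of $\pi$ and $\bar\pi$, and set $\mathcal P_{-1}=\{0\}$. The operator $N$ equals $k$ on $\mathcal P_k\ominus\mathcal P_{k-1}$, and $N_\ell$ is its copy on the link $\ell$.
\end{definition}

The union of the $\mathcal P_k$ is dense because $\pi$ is faithful. Each $\mathcal P_k$ is invariant under left and right translations, inversion and complex conjugation. Hence $N$ commutes with these operations and with the Laplacian $-E^2$, and $N_\ell$ acts on $\cH$.

\begin{lemma}\label{lem:level}
Multiplication by an entry of $\pi$ or $\bar\pi$ changes $N$ by at most one. Moreover $N^2\le CE^2$.
\end{lemma}

\begin{proof}
Such a multiplication and its adjoint both map $\mathcal P_k$ into $\mathcal P_{k+1}$, which proves the first claim.

On the isotypic component with highest weight $\mu$ one has $E^2\ge|\mu|^2$, and $N$ is a constant $N(\mu)$. The representation with highest weight $\mu+\mu'$ occurs in the tensor product of those with highest weights $\mu$ and $\mu'$, so $N(\mu+\mu')\le N(\mu)+N(\mu')$. Subdividing the dominant cone into finitely many rational simplicial cones, we can write every dominant weight $\mu\neq0$ as a sum of at most $C|\mu|$ elements of a fixed finite set of dominant weights. Thus $N(\mu)\le C|\mu|$.
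\end{proof}

For a plaquette $X$, let $T_X$ be its term in~\eqref{eq:H}. For a link $X$, let $T_X$ be the sum of its two hopping terms. In both cases we view $X$ as a set of at most four links. Then $\|T_X\|\le Cg^{-2}$, and $T_X$ changes $N_\ell$ by at most one if $\ell\in X$ and commutes with $N_\ell$ otherwise. The remaining terms of $H$ commute with every $N_\ell$.

\section{Local bound on the electric energy}\label{sec:local}

The main result of this section is Theorem~\ref{thm:local}, which contains~\eqref{eq:local_intro}. For later use we include a penalty on large flux. For $\Lambda\in\N$ and $s\ge0$, set
\[
Q_\ell=\one_{N_\ell>\Lambda}\;,\qquad H_s=H+s\sum_\ell Q_\ell\;,\qquad D_\ell=\tfrac12g^2E_\ell^2+sQ_\ell\;,
\]
and let $\lambda_0(s)$ be the lowest eigenvalue of $H_s$. Lemma~\ref{lem:trial} below shows that $\lambda_0\le C_0V$ for a constant $C_0$. We call $s$ \emph{admissible} if $\lambda_0(s)\le(C_0+1)V$. There are $dV$ links, so every $s\in[0,1/d]$ is admissible.

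\begin{theorem}\label{thm:local}
Let $s$ be admissible. For every link $\ell$ and all $\beta\ge2$,
\begin{equation}\label{eq:local_trace}
\Tr_\cH e^{-\beta(H_s-D_\ell/4)}\le e^{C\beta}g^{-d\dim G}\,\Tr_\cH e^{-\beta H_s}\;.
\end{equation}
Furthermore, on $\cH$,
\begin{equation}\label{eq:local}
D_\ell/4\le H_s-\lambda_0(s)+C\;.
\end{equation}
\end{theorem}

\subsection{Diamagnetic inequality}

Let $\rho$ be a probability measure on maps $R\colon\cG\to\cG$ which multiply each link variable on the left and right by fixed group elements. For smooth $f$ on $\cG$, set $f_\rho=(\int|f\circ R|^2\dd\rho(R))^{1/2}$. This function is Lipschitz. By Cauchy--Schwarz, $|\nabla_\ell f_\rho|^2\le\int|\nabla_\ell f|^2\circ R\dd\rho(R)$ almost everywhere. Hence
\begin{equation}\label{eq:dia}
\|f_\rho\|=\|f\|\;,\qquad\|\nabla_\ell f_\rho\|\le\|\nabla_\ell f\|\;.
\end{equation}
The same holds for Lipschitz $f$.

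Fix a smooth function $\chi\ge0$ on $G$, supported within distance $g$ of the identity, such that $\chi(u^{-1})=\chi(u)$, $\|\chi\|=1$ and $\|\nabla\chi\|^2\le Cg^{-2}$.

\begin{lemma}\label{lem:trial}
One has $-CV\le\lambda_0\le C_0V$.
\end{lemma}

\begin{proof}
The first two sums in~\eqref{eq:H} are non-negative and the third has norm at most $CV$. This gives the lower bound.

Let $f=\prod_\ell\chi(U_\ell)$ and let $\rho$ be the Haar measure on gauge transformations. Then $f_\rho\otimes\Phi_0$ is a unit vector in $\cH$, and its electric energy is at most $CV$ by~\eqref{eq:dia}. On the support of $f$, and hence on that of $f_\rho$,
\[
n-\re\Tr\pi(U_p)=\tfrac12\|1-\pi(U_p)\|_2^2\le Cg^2\;.
\]
So the magnetic energy is also at most $CV$.
\end{proof}

\subsection{Reflection positivity}

For $a\in\{\frac12,1\}^\T$, let $H(a)$ be obtained from $H_s$ by multiplying each $D_{\{x,y\}}$ by $(a_x+a_y)/2$. Set $Z(a)=\Tr_\cH e^{-\beta H(a)}$. Given a reflection $\theta$, let $a^\pm$ be the $\theta$-invariant function which agrees with $a$ on $\T_\pm$.

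\begin{lemma}\label{lem:RP}
For every reflection, $Z(a)^2\le Z(a^+)Z(a^-)$.
\end{lemma}

\begin{proof}
\emph{Step 1: half-links.} Introduce an independent variable $W_{xy}\in G$ for each ordered pair of neighbours, and set $U_{xy}=W_{xy}W_{yx}^{-1}$. This identifies $L^2(\cG)$ isometrically with the functions of $W$ which are invariant under the maps
\begin{equation}\label{eq:mid}
(W_{xy},W_{yx})\mapsto(W_{xy}v,W_{yx}v)\;,\qquad v\in G\;,
\end{equation}
on every link. Gauge transformations act by $W_{xy}\mapsto u_xW_{xy}$.

Let $D_{xy}$ be the operator $\frac12g^2E^2+s\one_{N>\Lambda}$ in the variable $W_{xy}$. It commutes with translations and inversion, so both $D_{xy}$ and $D_{yx}$ restrict to $D_{\{x,y\}}$. We extend $H(a)$ to all $\cF$-valued functions of $W$ by writing its electric and penalty terms as $\frac12\sum_xa_x\sum_{y\sim x}D_{xy}$. The projection $P$ onto $\cH$ is the average over gauge transformations and the maps~\eqref{eq:mid}. It commutes with $H(a)$, and $Z(a)=\Tr(Pe^{-\beta H(a)})$.

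\emph{Step 2: factorisation.} Let $\mathcal K$ be the space of square integrable functions of $(W_{xy})_{x\in\T_+}$ with values in the Fock space of $\T_+$. Write $c_x$ for the annihilation operators on $\mathcal K$, which are real in the occupation basis, and $\Sigma$ for the fermion parity. A bar denotes the complex conjugate of an operator on $\mathcal K$.

We identify the extended space with $\mathcal K\otimes\mathcal K$. The variable $W_{\theta x,\theta y}$ becomes the copy of $W_{xy}$ in the second factor, and for $x\in\T_+$ we set
\[
\psi_x=c_x\otimes1\;,\qquad\psi_{\theta x}=S_x\xi_x\;,\qquad\xi_x=\Sigma\otimes\Sigma c_x^*\;.
\]
Here $\xi_x$ is defined componentwise and $S_x$ acts on the index in $\C^\nu$. These operators satisfy the canonical anticommutation relations, so the identification is implemented by a unitary. For any two modes $\alpha,\alpha'$ in $\T_+$,
\begin{equation}\label{eq:ph}
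\xi_\alpha^*\xi_{\alpha'}=\delta_{\alpha\alpha'}-1\otimes c_{\alpha'}^*c_\alpha\;.
\end{equation}

\emph{Step 3: the Hamiltonian.} We claim that
\begin{equation}\label{eq:RPform}
H(a)=A(a)\otimes1+1\otimes\overline{A(a\circ\theta)}-\sum_iB_i\otimes\overline{B_i}\;,
\end{equation}
where $A(a)$ is self-adjoint and depends only on $a|_{\T_+}$, and the finitely many $B_i$ are bounded and independent of $a$.

The electric and penalty terms and the plaquettes inside $\T_\pm$ are real, so they have the required form. Write the fermionic terms inside $\T_+$ as $c^*Mc\otimes1$, where $M=M(W)$ is a Hermitian matrix. By Assumption~\ref{as:RP} and~\eqref{eq:ph}, the fermionic terms inside $\T_-$ equal $1\otimes\overline{c^*Mc}-\Tr M$. The number $\Tr M$ is real and independent of $W$. We share all such constants equally between the two factors.

Consider a crossing plaquette $p=(x,y,\theta y,\theta x)$ with $x,y\in\T_+$. Its holonomy is conjugate to $YY'^{-1}$, where $Y=W_{x,\theta x}^{-1}U_{xy}W_{y,\theta y}$ and $Y'$ is the mirror image of $Y$. Therefore
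\[
\Tr\pi(U_p)=\sum_{i,j}\pi(Y)_{ij}\otimes\overline{\pi(Y)_{ij}}\;.
\]
This sum and its adjoint enter $H(a)$ with the coefficient $-1/(2g^2)$, as required.

Consider finally a crossing link $\{x,\theta x\}$ with $x\in\T_+$. By Assumption~\ref{as:RP} we can define $O=(h_{x,\theta x}S_x)^{1/2}\otimes\pi(W_{x,\theta x})$. Put $b_i=\sum_\alpha c^*_{x,\alpha}O_{\alpha i}$. Since $b_i$ anticommutes with $\Sigma$,
\[
\psi_x^*\big(h_{x,\theta x}\otimes\pi(U_{x,\theta x})\big)\psi_{\theta x}
=\sum_i(b_i\otimes1)(\Sigma\otimes\Sigma\overline{b_i})
=-\sum_ib_i\Sigma\otimes\overline{b_i\Sigma}\;.
\]
The adjoint has the same form, and~\eqref{eq:RPform} follows.

\emph{Step 4: Gauss's law.} Let $X$ be an anti-Hermitian matrix in the image of the Lie algebra under $\pi$. The corresponding generator of $\Gamma$ at $x\in\T_+$ is $\gamma\otimes1$, where $\gamma=c_x^*(1\otimes X)c_x-\nu_x\Tr X$. By~\eqref{eq:ph}, the generator at $\theta x$ is
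\[
1\otimes\overline{c_x^*(1\otimes X)c_x}+(\nu-\nu_{\theta x})\Tr X=1\otimes\overline\gamma\;,
\]
because $\nu-\nu_{\theta x}=\nu_x$ and $\Tr X$ is imaginary. Since $G$ is connected and translations are real, we obtain
\[
P=\int P_+R_v\otimes\overline{P_+R_v}\dd v\;.
\]
Here $P_+$ averages over gauge transformations in $\T_+$ and over~\eqref{eq:mid} on the links inside $\T_+$. The variable $v$ assigns a group element to each crossing link, and $R_v$ is the corresponding right translation of the variables $W_{x,\theta x}$.

\emph{Step 5: conclusion.} Expand $e^{-\beta H(a)}$ in a Dyson series in the last sum of~\eqref{eq:RPform}. The series converges in trace norm by H\"older's inequality, since $e^{-\beta A(a)}$ is trace class. We find
\[
Z(a)=\int F(a)\overline{F(a\circ\theta)}\;,\qquad
F(a)=\Tr_{\mathcal K}\big(P_+R_ve^{-t_0A(a)}B_{i_1}e^{-t_1A(a)}\cdots B_{i_m}e^{-t_mA(a)}\big)\;.
\]
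The integral is over $v$, $m$, $i_1,\dots,i_m$ and times with $t_0+\dots+t_m=\beta$, against a positive measure which does not depend on $a$. The same formula gives $Z(a^+)=\int|F(a)|^2$ and $Z(a^-)=\int|F(a\circ\theta)|^2$, so the lemma follows from Cauchy--Schwarz.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:local}}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
We first recall the chessboard argument of~\cite{FILS78}. Let $Z_{1/2}$ and $Z_1$ be the values of $Z$ at the two constant functions, and set $\zeta(a)=Z(a)\prod_xZ_{a_x}^{-1/V}$. Lemma~\ref{lem:RP} gives $\zeta(a)^2\le\zeta(a^+)\zeta(a^-)$.

Among the maximisers of $\zeta$, choose $a$ with the fewest links whose endpoints carry different values. Suppose there is such a link, and take a reflection for which it is crossing. Then $a^+$ and $a^-$ are both maximisers, and on average they have fewer such links than $a$. This is a contradiction, so $a$ is constant and $\zeta\le1$.

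Now let $a$ equal $\frac12$ at one endpoint of $\ell$ and $1$ elsewhere. Then $H(a)\le H_s-D_\ell/4$, whence
\[
\Tr_\cH e^{-\beta(H_s-D_\ell/4)}\le Z(a)\le Z_1\,(Z_{1/2}/Z_1)^{1/V}\;.
\]
By admissibility, $Z_1\ge e^{-\beta(C_0+1)V}$. To bound $Z_{1/2}$, we drop the constraint, the penalty and the magnetic term, and bound the fermionic term by its norm. For $\beta\ge2$ this gives
\[
Z_{1/2}\le e^{C\beta V}2^{n\nu V}\big(\Tr_{L^2(G)}e^{-g^2E^2/2}\big)^{dV}\le\big(e^{C\beta}g^{-d\dim G}\big)^V\;,
\]
where we used the standard bound $\Tr e^{-tE^2}\le Ct^{-\dim G/2}$ for $t\le g_0^2$. This proves~\eqref{eq:local_trace}. Taking $\beta^{-1}\log$ of both sides and letting $\beta\to\infty$ yields~\eqref{eq:local}.
\end{proof}

\subsection{Pure gauge theory on general lattices}

Without fermions, \eqref{eq:dia} can replace the reflections.

\begin{proposition}\label{prop:general}
Let $\nu=0$. Replace $\T$ by a finite graph whose plaquettes are simple cycles of length at most $m$, with each link in at most $m$ plaquettes. Then $\frac12g^2E_\ell^2\le H-\lambda_0+C$. Consequently~\eqref{eq:tail_low} and Theorem~\ref{thm:trunc}\ref{pt:spec}--\ref{pt:dyn} hold with $V$ the number of links. All constants may now depend on $m$.
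\end{proposition}

\begin{proof}
Applying~\eqref{eq:dia} with the Haar measure on gauge transformations shows that $H\ge\lambda_0$ on all of $L^2(\cG)$. Let $f$ be a smooth unit vector, and let $\rho$ multiply $U_\ell$ on the left by an element with density $\chi^2$. Suppressing the other variables,
\[
f_\rho(U_\ell)^2=\int\chi(uU_\ell^{-1})^2|f(u)|^2\dd u\;.
\]
By Cauchy--Schwarz, $\|\nabla_\ell f_\rho\|^2\le\|\nabla\chi\|^2\le Cg^{-2}$. The electric energy of the other links does not increase, by~\eqref{eq:dia}. The symmetry of $\chi$ gives $\int\chi^2\pi=\frac12\int\chi^2(\pi+\pi^*)=1+O(g^2)$, so the magnetic energy changes by at most $C$. Hence
\[
\lambda_0\le\langle f_\rho,Hf_\rho\rangle\le\langle f,(H-\tfrac12g^2E_\ell^2)f\rangle+C\;.
\]
The proofs of the stated consequences below use only this inequality, Lemma~\ref{lem:level} and the properties of the $T_X$.
\end{proof}

\section{Tail bounds}\label{sec:tails}

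In this section we prove Theorem~\ref{thm:tails}. Fix a link $\ell$, an integer $k\in\N$ and $s\ge0$. Set
\[
w(m)=2\sum_{j=1}^{\min(m,k)}\log(1+\kappa g^2j)\;,\qquad X=e^{w(N_\ell)}e^{-H_s}\;.
\]
The weight $w$ is bounded, and
\begin{equation}\label{eq:Markov}
\one_{N_\ell\ge k}\le q(k)e^{2w(N_\ell)}\;.
\end{equation}
Let $\mu_1\le\mu_2\le\dots$ be the eigenvalues of $H_s-\frac18g^2E_\ell^2$ on $\cH$.

\begin{lemma}\label{lem:semigroup}
If the constant $\kappa\in(0,1]$ is small enough, then $\|X\|\le e^{1-\mu_1}$, and for all $\beta\ge1$,
\[
\|X\|_\beta^\beta\le e^\beta\sum_ie^{-\beta\mu_i}\;.
\]
\end{lemma}

\begin{proof}
Write $w$ for $w(N_\ell)$. For $t\in[0,1]$, let $X_t=e^{tw}e^{-tH_s}$. Then $\partial_tX_t=-L_tX_t$ for $t>0$, where
\[
L_t=e^{tw}H_se^{-tw}-w\;.
\]
Let $K$ be the sum of the terms $T_{X'}$ with $\ell\in X'$, so that $\|K\|\le Cg^{-2}$. The operator $H_s-K$ commutes with $N_\ell$, and $K$ changes $N_\ell$ by at most one. Thus $L_t-H_s$ is bounded. With $I_m=\one_{N_\ell=m}$ and $\delta_m=w(m+1)-w(m)$,
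\[
\tfrac12(L_t+L_t^*)=H_s-w+\sum_{m\ge0}\big(\cosh(t\delta_m)-1\big)(I_{m+1}KI_m+I_mKI_{m+1})\;.
\]
The last bracket is bounded below by $-\|K\|(I_m+I_{m+1})$. With $v=\kappa g^2(m+1)$,
\[
\cosh(t\delta_m)-1\le\frac{((1+v)^2-1)^2}{2(1+v)^2}\le2v^2\;.
\]
Also $w(m)\le\kappa g^2(m+1)^2$. By Lemma~\ref{lem:level}, for small $\kappa$,
\[
\tfrac12(L_t+L_t^*)\ge H_s-C\kappa g^2(N_\ell+1)^2\ge H_s-\tfrac18g^2E_\ell^2-1\;.
\]

Let $\phi$ belong to the $r$-th exterior power of $\cH$, and set $\phi_t=X_t^{\otimes r}\phi$. The last inequality, applied in each factor, gives
\[
\partial_t\|\phi_t\|^2\le-2\sum_{i=1}^r(\mu_i-1)\|\phi_t\|^2\;.
\]
So the product of the $r$ largest singular values of $X$ is at most $\prod_{i\le r}e^{1-\mu_i}$. The case $r=1$ is the first claim. The second follows from Weyl's lemma: if two non-increasing non-negative sequences satisfy $\prod_{i\le r}x_i\le\prod_{i\le r}y_i$ for all $r$, then $\sum_ix_i^\beta\le\sum_iy_i^\beta$, see~\cite[Ch.~1]{Simon05}.
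\end{proof}

\begin{corollary}\label{cor:tail}
If $s$ is admissible, then $\|\one_{N_\ell\ge k}e^{-(H_s-\lambda_0(s))}\|^2\le Cq(k)$.
\end{corollary}

\begin{proof}
By~\eqref{eq:local}, $\mu_1\ge\lambda_0(s)-C$. Now combine Lemma~\ref{lem:semigroup} with~\eqref{eq:Markov}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tails}]
Take $s=0$. Since $\|e^{H-\lambda_0}P_\cE\|\le e^\cE$, Corollary~\ref{cor:tail} gives~\eqref{eq:tail_low}.

Let $Z=\Tr_\cH e^{-\beta H}$. Lemma~\ref{lem:semigroup} and~\eqref{eq:local_trace} give $\|X\|_\beta^\beta\le e^{C\beta}g^{-d\dim G}Z$. By H\"older's inequality with $\frac1r=\frac12-\frac1\beta$,
\[
Z\,\omega_\beta(e^{2w(N_\ell)})=\|Xe^{-(\beta/2-1)H}\|_2^2\le\|X\|_\beta^2\,\|e^{-(\beta/2-1)H}\|_r^2=\|X\|_\beta^2\,Z^{1-2/\beta}\;.
\]
Together with~\eqref{eq:Markov}, this proves~\eqref{eq:tail_Gibbs}.
\end{proof}

\section{Truncation errors}\label{sec:trunc}

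In this section we prove Theorem~\ref{thm:trunc}. The inequalities $\lambda_i^\Lambda\ge\lambda_i$ follow from the min-max principle. We write $\Pi^\perp=1-\Pi$.

\subsection{Spectrum and dynamics}

\begin{proof}[Proof of Theorem~\ref{thm:trunc}\ref{pt:spec} and~\ref{pt:dyn}]
Since $\Pi^\perp\le\sum_\ell Q_\ell$, the bound~\eqref{eq:tail_low} gives $\|\Pi^\perp P_\cE\|^2\le C\delta$. Let $R_X$ be the projection onto $\{\max_{\ell\in X}N_\ell\ge\Lambda\}$. In the same way, $\|R_XP_\cE\|^2\le C\delta/V$.

The term $T_X$ changes only the levels in $X$, and each by at most one. Therefore
\[
\Pi^\perp H\Pi=\sum_XR_X\Pi^\perp T_X\Pi R_X\;.
\]
There are at most $CV$ terms, so
\begin{equation}\label{eq:offdiag}
\|P_\cE\Pi^\perp H\Pi P_\cE\|\le Cg^{-2}\delta\;,\qquad\|\Pi H\Pi^\perp P_\cE\|\le Cg^{-2}(V\delta)^{1/2}\;.
\end{equation}

For~\ref{pt:spec}, let $\mathcal S$ be spanned by orthonormal eigenvectors for $\lambda_0,\dots,\lambda_i$, and put $\tilde H=H-\lambda_i$. For a unit vector $\phi\in\mathcal S$,
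\[
\langle\Pi\phi,\tilde H\Pi\phi\rangle=\langle\phi,\tilde H\phi\rangle-\langle\Pi^\perp\tilde H\phi,\Pi^\perp\phi\rangle-\langle\phi,\Pi^\perp H\Pi\phi\rangle\;.
\]
The first term is non-positive. The vector $\tilde H\phi$ lies in $\mathcal S$ and has norm at most $\cE$. By~\eqref{eq:offdiag}, the left-hand side is therefore at most $C(\cE+g^{-2})\delta$. If $\delta\le c$, then also $\|\Pi\phi\|^2\ge\frac12$. So $\Pi\mathcal S$ has dimension $i+1$, and the min-max principle gives~\ref{pt:spec}.

For~\ref{pt:dyn}, integrate the identity
\[
\partial_t\big(e^{\ii tH^\Lambda}\Pi e^{-\ii tH}P_\cE\big)=-\ii e^{\ii tH^\Lambda}\Pi H\Pi^\perp P_\cE e^{-\ii tH}
\]
and use~\eqref{eq:offdiag}. This bounds $(\Pi e^{-\ii tH}-e^{-\ii tH^\Lambda}\Pi)P_\cE$. It remains to add $\|\Pi^\perp e^{-\ii tH}P_\cE\|\le C\delta^{1/2}$.
\end{proof}

\subsection{Energy density}

When $Vq(\Lambda)$ is large, the argument above gives no control on the projected ground state. We instead reach $H^\Lambda$ by sending the penalty $s$ to infinity.

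\begin{lemma}\label{lem:penalty}
Let $s$ be admissible and let $\Omega_s$ be a normalised ground state of $H_s$. Then
\[
\|Q_\ell\Omega_s\|^2\le Cq(\Lambda)(1+g^2s)^{-2}\;.
\]
\end{lemma}

\begin{proof}
Let $K$ be as in the proof of Lemma~\ref{lem:semigroup}. The eigenvalue equation gives
\[
Q_\ell(H_s-\lambda_0(s))Q_\ell\Omega_s=-Q_\ell K\one_{N_\ell=\Lambda}\Omega_s\;.
\]
Take the inner product with $Q_\ell\Omega_s$. By~\eqref{eq:local} and Corollary~\ref{cor:tail},
\[
(s/4-C)\|Q_\ell\Omega_s\|^2\le Cg^{-2}q(\Lambda)^{1/2}\|Q_\ell\Omega_s\|\;.
\]
This proves the claim when $g^2s$ exceeds a large constant. Otherwise it follows directly from Corollary~\ref{cor:tail}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:trunc}\ref{pt:density}]
The function $\lambda_0(s)$ is concave, non-decreasing and Lipschitz, and it is at most $\lambda_0^\Lambda$. Decomposing along $\Pi$ and $\Pi^\perp$ shows that it is at least the lowest eigenvalue of
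\[
\begin{pmatrix}\lambda_0^\Lambda&-b\\-b&\lambda_0+s\end{pmatrix}\;,\qquad b=\|\Pi^\perp H\Pi\|<\infty\;.
\]
Hence $\lambda_0(s)\to\lambda_0^\Lambda$ as $s\to\infty$.

By the variational principle, the right derivative of $\lambda_0(s)$ is at most $\sum_\ell\|Q_\ell\Omega_s\|^2$. The admissible values form an interval containing $0$. On this interval, Lemma~\ref{lem:penalty} gives
\[
\frac{\lambda_0(s)-\lambda_0}{V}\le Cq(\Lambda)\int_0^\infty\frac{\dd s'}{(1+g^2s')^2}=Cg^{-2}q(\Lambda)=:\varepsilon\;.
\]
If $\varepsilon<1$, then by continuity every $s\ge0$ is admissible, and $\lambda_0^\Lambda-\lambda_0\le\varepsilon V$. If $\varepsilon\ge1$, we use the trial vector $1\otimes\Phi_0$, all of whose levels vanish. With Lemma~\ref{lem:trial} it gives $\lambda_0^\Lambda-\lambda_0\le Cg^{-2}V\le Cg^{-2}\varepsilon V$. In both cases~\ref{pt:density} follows.
\end{proof}

\section{Lower bounds}\label{sec:lower}

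In this section $G=U(1)$ with its standard metric, $\pi(u)=u$, $\nu=0$ and $d\ge2$. Orient the links. By Fourier series, $\cH$ is the space of square summable functions of a divergence-free integer flow $m=(m_\ell)$. In this representation $N_\ell=|m_\ell|$, and
\[
H_s=\Phi(m)-\frac1{2g^2}\sum_p(\tau_p+\tau_p^{-1})\;,\qquad
\Phi(m)=\sum_\ell\big(\tfrac12g^2m_\ell^2+s\one_{|m_\ell|>\Lambda}\big)+\mathrm{const}\;,
\]
where $\tau_p$ shifts $m$ by the unit flow $\partial p$ around $p$.

The off-diagonal entries are non-positive, so the modulus of a ground state is again a ground state. After symmetrising, we obtain a normalised ground state $\Omega_s$ with $\Omega_s(m)=\Omega_s(-m)\ge0$. For $s=0$ the ground state is unique, because $H$ is then a Schr\"odinger operator on the connected manifold $\cG$.

\begin{lemma}\label{lem:lower}
Let $s\in[0,1/d]$ and let $k\ge g^{-2}$ be an integer. For every link $\ell$,
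\[
\|\one_{N_\ell\ge k}\Omega_s\|\ge(Cg^2k)^{-2k}\;.
\]
\end{lemma}

\begin{proof}
Choose an oriented plaquette $p$ with $(\partial p)_\ell=1$, and set $T=1/(g^2k)\le1$.

Consider paths $(m(t))_{0\le t\le T}$ with finitely many jumps, each by the unit flow around an oriented plaquette. Give a path with jump times $t_1<\dots<t_r$ the weight
\[
\Omega_s(m(0))\,\Omega_s(m(T))\,(2g^2)^{-r}\exp\Big(T\lambda_0(s)-\int_0^T\Phi(m(t))\dd t\Big)\dd t_1\cdots\dd t_r\;.
\]
By the Dyson series for $e^{-TH_s}$, this defines a probability measure $\mathbb P$ under which every $m(t)$ has law $\Omega_s^2$.

The probability that there is no jump by $\pm\partial p$ equals
\[
\Big\langle\Omega_s,\exp\Big(-T\Big(H_s-\lambda_0(s)+\frac{\tau_p+\tau_p^{-1}}{2g^2}\Big)\Big)\Omega_s\Big\rangle\;,
\]
which is at least $e^{-T/g^2}$ by Jensen's inequality. Let $\mathcal A$ be the event that there is no such jump and that $m_\ell(T)\ge0$. The symmetry $m\mapsto-m$ gives $\mathbb P(\mathcal A)\ge\frac12e^{-k}$.

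Given a path in $\mathcal A$, insert $k$ jumps by $+\partial p$ at arbitrary times. The original path and the inserted times can be recovered from the result. The insertion increases $\int_0^T\Phi$ by at most
\[
Y=\int_0^T\Big(g^2k\sum_{\ell'\in p}|m_{\ell'}(t)|+2g^2k^2+4s\Big)\dd t
\le\frac1T\int_0^T\sum_{\ell'\in p}|m_{\ell'}(t)|\dd t+2k+4\;.
\]
Expand $\Omega_s=e^{-T(H_s-\lambda_0(s))}\Omega_s$ at the point $m+k\partial p$ and keep only the paths just constructed. Together with Cauchy--Schwarz, this gives
\begin{equation}\label{eq:insert}
\|\one_{N_\ell\ge k}\Omega_s\|\ge\sum_{m:\,m_\ell\ge0}\Omega_s(m)\,\Omega_s(m+k\partial p)
\ge\frac1{k!}\Big(\frac T{2g^2}\Big)^k\,\mathbb E[\one_{\mathcal A}e^{-Y}]\;.
\end{equation}

By Corollary~\ref{cor:tail},
\[
\mathbb E\,e^{|m_{\ell'}(t)|}\le C\sum_{j\ge0}e^jq(j)\le e^{C/g^2}\le e^{Ck}\;,
\]
since the factors of~\eqref{eq:q} with $j\ge e/(\kappa g^2)$ are at most $e^{-4}$. Jensen's inequality then gives
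\[
\mathbb E\big[|m_{\ell'}(t)|\bigm|\mathcal A\big]\le\log\frac{\mathbb E\,e^{|m_{\ell'}(t)|}}{\mathbb P(\mathcal A)}\le Ck\;.
\]
Thus $\mathbb E[Y\mid\mathcal A]\le Ck$, and a further use of Jensen's inequality yields $\mathbb E[\one_{\mathcal A}e^{-Y}]\ge e^{-Ck}$. Since $k!\le k^k$, the right-hand side of~\eqref{eq:insert} is at least $(2g^4k^2)^{-k}e^{-Ck}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
The first bound is Lemma~\ref{lem:lower} with $s=0$. For the second, take $\Lambda=k-1$ and $s=1/d$. Then
\[
\lambda_0^\Lambda-\lambda_0\ge\lambda_0(s)-\langle\Omega_s,H\Omega_s\rangle=\frac1d\sum_\ell\|\one_{N_\ell\ge k}\Omega_s\|^2\ge V(Cg^2k)^{-4k}\;.\qedhere
\]
\end{proof}

\begin{remark}
The scale $1/g$ in the Gaussian regime is also optimal. On the range of $\Pi$ each $m_\ell$ takes at most $2\Lambda+1$ values, so the compression of $\frac12(\tau_p+\tau_p^{-1})$ has norm at most $\cos(\pi/(2\Lambda+2))$. Hence $\lambda_0^\Lambda\ge cVg^{-2}(\Lambda+1)^{-2}$, while $\lambda_0\le C_0V$. The error in the energy density therefore diverges if $g(\Lambda+1)\to0$.
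\end{remark}

\begin{thebibliography}{99}

\bibitem{ATBSW23} N.~Abrahamsen, Y.~Tong, N.~Bao, Y.~Su and N.~Wiebe. Entanglement area law for 1D gauge theories and bosonic systems. arXiv:2203.16012.

\bibitem{Agmon82} S.~Agmon. \emph{Lectures on Exponential Decay of Solutions of Second-Order Elliptic Equations}. Princeton University Press, 1982.

\bibitem{CHHB25} A.~N.~Ciavarella, S.~Hariprakash, J.~C.~Halimeh and C.~W.~Bauer. Truncation uncertainties for accurate quantum simulations of lattice gauge theories. arXiv:2508.00061.

\bibitem{Davies87} E.~B.~Davies. Explicit constants for Gaussian upper bounds on heat kernels. \emph{Amer. J. Math.} \textbf{109} (1987), 319--333.

\bibitem{DLS78} F.~J.~Dyson, E.~H.~Lieb and B.~Simon. Phase transitions in quantum spin systems with isotropic and nonisotropic interactions. \emph{J. Stat. Phys.} \textbf{18} (1978), 335--383.

\bibitem{FT26} D.~Fang and Y.~Tong. Improved digitization bounds for U(1) lattice gauge theory via semiclassical analysis. arXiv:2611.26720.

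\bibitem{FILS78} J.~Fr\"ohlich, R.~Israel, E.~H.~Lieb and B.~Simon. Phase transitions and reflection positivity.~I. \emph{Comm. Math. Phys.} \textbf{62} (1978), 1--34.

\bibitem{GJ72} J.~Glimm and A.~Jaffe. The $\lambda\phi^4_2$ quantum field theory without cutoffs.~IV. Perturbations of the Hamiltonian. \emph{J. Math. Phys.} \textbf{13} (1972), 1568--1584.

\bibitem{GP25} L.~Goller and M.~Porta. Stability of the $\pi$-flux phase for $\mathbb Z_2$ lattice gauge theory coupled to fermionic matter. arXiv:2501.10065.

\bibitem{JJ17} A.~Jaffe and B.~Janssens. Reflection positive doubles. arXiv:1607.07126.

\bibitem{JLP12} S.~P.~Jordan, K.~S.~M.~Lee and J.~Preskill. Quantum algorithms for quantum field theories. \emph{Science} \textbf{336} (2012), 1130--1133.

\bibitem{KS75} J.~Kogut and L.~Susskind. Hamiltonian formulation of Wilson's lattice gauge theories. \emph{Phys. Rev. D} \textbf{11} (1975), 395--408.

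\bibitem{LQ26} Y.~Liang and C.~Qian. Low-energy spectral-window truncation for compact U(1) lattice gauge theory. arXiv:2611.14188.

\bibitem{Lieb94} E.~H.~Lieb. Flux phase of the half-filled band. \emph{Phys. Rev. Lett.} \textbf{73} (1994), 2158--2161.

\bibitem{MN96} N.~Macris and B.~Nachtergaele. On the flux phase conjecture at half-filling: an improved proof. \emph{J. Stat. Phys.} \textbf{85} (1996), 745--761.

\bibitem{OS78} K.~Osterwalder and E.~Seiler. Gauge field theories on a lattice. \emph{Ann. Physics} \textbf{110} (1978), 440--471.

\bibitem{Simon05} B.~Simon. \emph{Trace Ideals and Their Applications}, 2nd ed. American Mathematical Society, 2005.

\bibitem{TAMPS22} Y.~Tong, V.~V.~Albert, J.~R.~McClean, J.~Preskill and Y.~Su. Provably accurate simulation of gauge theories and bosonic systems. \emph{Quantum} \textbf{6} (2022), 816.

\bibitem{YKJ26} J.~Yang, C.~F.~Kane and S.~Jabeen. Tightening energy-based boson truncation bound using Monte Carlo-assisted methods. arXiv:2604.24896.

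\end{thebibliography}
\end{document}
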